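# A sampling proof of the degree-process theorem for random permutation graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya and Mukherjee proved that if the rescaled values of a random permutation converge in finite-dimensional distributions, then its permuton and the degrees of its inversion graph converge too. We give a short proof whose only estimate is the variance of a sample mean. It uses neither the method of moments, nor Skorokhod representation, nor any result of permutation limit theory. The same estimate shows that the limiting permuton is an explicit function of the limiting process.

## 1. The theorem and earlier work

Let $\mathcal P$ be the compact space of probability measures on $[0,1]^2$, with the weak topology. Let $\mathcal M\subset\mathcal P$ be the closed set of *permutons*, the measures with uniform marginals. Write
$$\nu(f)=\int f\,d\nu,\qquad F_\nu(x,y)=\nu([0,x]\times[0,y]).$$

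Let $\pi_n$ be a random permutation of $\{1,\dots,n\}$, with any distribution. Its permuton $\nu_n$ spreads mass $1/n$ uniformly over each square
$$\Big(\frac{i-1}n,\frac in\Big]\times\Big(\frac{\pi_n(i)-1}n,\frac{\pi_n(i)}n\Big].$$
Its *permutation graph* joins $i$ and $j$ when $(i-j)(\pi_n(i)-\pi_n(j))<0$. The *permutation process* and the *degree process* are
$$Z_n(t)=\frac{\pi_n(\lceil nt\rceil)}n,\qquad D_n(t)=\frac{\deg(\lceil nt\rceil)}n,\qquad t\in(0,1].$$
We write $\Rightarrow$ for convergence in law, and $Z|_T=(Z(t))_{t\in T}$.

The following is the main theorem of Bhattacharya and Mukherjee [3, Theorem 3.1], with its conclusions stated jointly.

**Theorem 1.** *Suppose that the finite-dimensional distributions of $Z_n$ converge to those of a process $Z$. Then there is a random permuton $\mu$, defined jointly with $Z$, such that for every finite $T\subset(0,1]$,*
$$(\nu_n,\ Z_n|_T,\ D_n|_T)\ \Rightarrow\ (\mu,\ Z|_T,\ D|_T),$$
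*where*
$$D(t)=t+Z(t)-2F_\mu(t,Z(t)).$$

No regularity of $Z$ is assumed. For uniform permutations the variables $Z(t)$ are i.i.d. uniform, and $Z$ has no jointly measurable version. So one cannot simply define $\mu$ by integrating along the graph of $Z$.

### The known proof

The proof in [3] (we refer to the arXiv version) has four stages.

1. It replaces $\nu_n$ by an atomic measure, and computes the limits of mixed moments of all orders of this measure and $Z_n$.
2. It deduces joint convergence by the method of moments.
3. It passes to almost sure convergence by Skorokhod's representation theorem.
4. It approximates the forward and backward degrees, and concludes with a lemma of Hoppen et al. [7] on uniform convergence of distribution functions.

I know of no other proof. The recent survey [4] refers to [3] for this result. Later work concerns other theorems of [3]: Gürerk, Işlak and Yıldız [6] simplified the central limit theorem for the middle vertex, and Corsini [5] generalized the minimum-degree theorem.

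### What is new

Section 2 is a complete proof of Theorem 1. One variance bound replaces stages 1 and 2, and an exact identity reduces stages 3 and 4 to the continuous mapping theorem.

Approximating a random measure by a sample from it is a classical idea. It appears in the theory of exchangeability [1] and, for permutons, in [2, 7]. We use no result from these sources. The observation here is that the sampled *positions* are independent of $\pi_n$. The hypothesis therefore applies directly to the sample, jointly with any prescribed vertices.

The later sections are not needed for Theorem 1. Section 3 strengthens it by recovering $\mu$ from countably many values of $Z$, a statement I have not found in the literature. Section 4 gives short proofs of the Mallows and minimum-degree theorems of [3].

### Background used

We use bounded convergence, the portmanteau and continuous mapping theorems, and Kolmogorov's extension theorem. We also use two textbook facts (see [8]).

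* If $(f_j)_{j\ge1}$ is dense in the unit ball of $C([0,1]^2)$, then $\mathcal P$ is metrized by
$$\rho(\nu,\nu')=\sum_{j\ge1}2^{-j}\,|\nu(f_j)-\nu'(f_j)|.$$
* Random elements $\xi_n$ of a compact metric space converge in law if $\mathbb E\varphi(\xi_n)$ converges for every 1-Lipschitz $\varphi$. Indeed, subsequential limit laws exist, and these functions determine them.

## 2. Proof of Theorem 1

**Step 1: sample the permuton.** Let $U_1,V_1,U_2,V_2,\dots$ be independent and uniform on $(0,1]$, and independent of $\pi_n$. Given $\pi_n$, the points
$$\big(U_k,\ Z_n(U_k)-V_k/n\big),\qquad k\ge1,$$
are i.i.d. with law $\nu_n$. Let $\nu_{n,m}$ be the empirical measure of the first $m$ of them. Given $\pi_n$, each $\nu_{n,m}(f_j)$ has mean $\nu_n(f_j)$ and variance at most $1/m$. Hence
$$\mathbb E\,\rho(\nu_{n,m},\nu_n)\le m^{-1/2}\qquad\text{for all }n,m.\tag{1}$$

Fix a finite $T$ and a 1-Lipschitz function $\varphi$ on $\mathcal P\times[0,1]^T$, with the sum metric. Put
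$$a_n=\mathbb E\,\varphi(\nu_n,Z_n|_T),\qquad a_{n,m}=\mathbb E\,\varphi(\nu_{n,m},Z_n|_T).$$
Now condition instead on $U_k=u_k$ and $V_k=v_k$ for $k\le m$. Then $\varphi(\nu_{n,m},Z_n|_T)$ is a fixed continuous function of the vector
$$\big((Z_n(u_k)-v_k/n)_{k\le m},\ Z_n|_T\big),$$
which converges in law by hypothesis. By bounded convergence in $(u,v)$, the sequence $(a_{n,m})_n$ converges for each $m$. By (1), $\sup_n|a_n-a_{n,m}|\le m^{-1/2}$. So $(a_n)$ is a uniform limit of convergent sequences, and it converges.

Thus $(\nu_n,Z_n|_T)$ converges in law for every finite $T$. The limit laws live on the closed sets $\mathcal M\times[0,1]^T$ and are consistent as $T$ varies. Kolmogorov's theorem gives a pair $(\mu,Z)$ with
$$(\nu_n,Z_n|_T)\Rightarrow(\mu,Z|_T)\qquad\text{for every finite }T.\tag{2}$$

**Step 2: read off the degrees.** The neighbours of $i$ are the elements of exactly one of the sets $\{j:j\le i\}$ and $\{j:\pi_n(j)\le\pi_n(i)\}$. These sets have sizes $i$ and $\pi_n(i)$, and their intersection has size $nF_{\nu_n}(i/n,\pi_n(i)/n)$. With $t_n=\lceil nt\rceil/n$, this gives exactly
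$$D_n(t)=t_n+Z_n(t)-2F_{\nu_n}(t_n,Z_n(t)).\tag{3}$$

The map $(\nu,x,y)\mapsto F_\nu(x,y)$ is continuous on $\mathcal M\times[0,1]^2$. Indeed, uniform marginals make it 1-Lipschitz in each of $x$ and $y$. They also give the boundary of every rectangle mass zero, so the map is continuous in $\nu$ by the portmanteau theorem.

Since $t_n\to t$, the theorem follows from (2), (3) and the continuous mapping theorem. ∎

## 3. The limiting permuton is a function of $Z$

As stated, Theorem 1 allows $\mu$ to contain randomness beyond that of $Z$. Estimate (1) shows that it does not.

**Theorem 2.** *In Theorem 1, for almost every deterministic sequence $u\in(0,1]^{\mathbb N}$ under product Lebesgue measure,*
$$\mu_m^u:=\frac1m\sum_{k=1}^m\delta_{(u_k,Z(u_k))}\ \longrightarrow\ \mu\qquad\text{almost surely.}$$
*In particular, $\mu$ and $D$ can be defined on any probability space that carries $Z$.*

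*Proof.* Apply (2) with $T=\{u_1,\dots,u_m\}$. For all $u,v$, as $n\to\infty$,
$$\mathbb E\big[\rho(\nu_{n,m},\nu_n)\mid U=u,\ V=v\big]\ \longrightarrow\ e_m(u):=\mathbb E\,\rho(\mu_m^u,\mu).$$
So $e_m$ is measurable, and $\int e_m(u)\,du\le m^{-1/2}$ by (1). Hence $\sum_r e_{r^4}(u)<\infty$ for almost every $u$. For such $u$ we have $\mu^u_{r^4}\to\mu$ almost surely. Finally, for $r^4\le m<(r+1)^4$,
$$\rho(\mu_m^u,\mu_{r^4}^u)\le2(1-r^4/m)\to0.\qquad∎$$

This recovers the corollary of [3] on independent coordinates.

**Corollary 3.** *If the variables $Z(t)$ are independent, then $\mu$ is deterministic, with*
$$\mu(f)=\int_0^1\mathbb E f(t,Z(t))\,dt\qquad\text{for continuous }f,$$
*and the variables $D(t)$ are independent.*

*Proof.* Choose $u$ in Theorem 2 with distinct entries. Kolmogorov's zero–one law shows that $\mu$ is deterministic. Therefore
$$\mu(f)=\lim_n\mathbb E\,\nu_n(f)=\lim_n\mathbb E f\big(U_1,Z_n(U_1)-V_1/n\big),$$
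which is the stated integral by bounded convergence. Each $D(t)$ is now a deterministic function of $Z(t)$. ∎

For uniform $\pi_n$, the values at distinct positions are a sample without replacement, so the $Z(t)$ are i.i.d. uniform. Then $\mu$ is Lebesgue measure. The variables $D(t)=t+(1-2t)Z(t)$ are independent, and each is uniform between $t$ and $1-t$.

## 4. Two further theorems of Bhattacharya and Mukherjee

### 4.1 Mallows permutations

Fix $\beta\ne0$ and let $\mathbb P(\pi_n=\sigma)\propto e^{-\beta\,\mathrm{inv}(\sigma)/n}$, where $\mathrm{inv}$ counts inversions.

As in [3], we use Starr's theorem [10, Theorem 1.1]: $\nu_n$ converges in probability to the permuton with distribution function
$$F(t,y)=-\frac1\beta\log\big(1-c+ce^{-\beta y}\big),\qquad c=c(t)=\frac{1-e^{-\beta t}}{1-e^{-\beta}}.$$
Starr states the limit through its density $\partial_t\partial_yF$, and uses the weights $(1-\beta/n)^{\mathrm{inv}(\sigma)}$. Since $\mathrm{inv}(\sigma)\le n^2$, those weights differ from ours by a bounded factor, which preserves convergence in probability.

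In [3], convergence of $Z_n$ is obtained from an equicontinuity criterion and a theorem of Sweeting on conditional convergence. We use instead the classical independence of the inversion table in the Mallows model [9].

**Theorem 4** ([3]). *The process $D_n$ converges in finite-dimensional distributions to a process $D$ with independent coordinates. The density of $D(t)$ is*
$$g(z)=\frac{\beta e^{-\beta z}}{(1-e^{-\beta})\sqrt{1-4c(1-c)e^{\beta(t-z)}}}$$
*between $t$ and $1-t$. If*
$$|t-\tfrac12|<|\beta|^{-1}\log\cosh(\beta/2),\tag{4}$$
*the density also equals $2g(z)$ between $z_*=t+\beta^{-1}\log(4c(1-c))$ and the nearer of $t$ and $1-t$. It vanishes elsewhere.*

*Proof.* Let $h_i=\#\{j\le i:\pi_n(j)\le\pi_n(i)\}$. The map $\pi_n\mapsto(h_i)$ is a bijection onto $\prod_{i\le n}\{1,\dots,i\}$, and $\mathrm{inv}(\pi_n)=\sum_i(i-h_i)$. So the $h_i$ are independent, with $\mathbb P(h_i=h)\propto e^{\beta h/n}$.

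Consequently, for finitely many distinct $t$, the variables
$$h_{\lceil nt\rceil}/n=F_{\nu_n}(t_n,Z_n(t))$$
converge jointly to independent variables with densities $\beta e^{\beta h}/(e^{\beta t}-1)$ on $[0,t]$.

The continuous map in Step 2 is uniformly continuous, since its domain is compact. By Starr's theorem, the variables $F(t,Z_n(t))$ therefore have the same joint limit. Now $F(t,\cdot)$ is a homeomorphism from $[0,1]$ onto $[0,t]$. So $Z_n$ converges to a process $Z$ with independent coordinates. Theorem 1 gives
$$D(t)=J(Z(t)),\qquad J(y)=t+y-2F(t,y).$$

We have $\partial_yF=ce^{\beta(F-y)}$ and $1-\partial_yF=(1-c)e^{\beta F}$. Hence $Z(t)$ has density
$$\frac{\beta e^{\beta F}}{e^{\beta t}-1}\,\partial_yF=\frac{\beta e^{-\beta J(y)}}{1-e^{-\beta}},$$
and
$$J'(y)^2=1-4\,\partial_yF\,(1-\partial_yF)=1-4c(1-c)e^{\beta(t-J(y))}.$$
So each solution $y\in(0,1)$ of $J(y)=z$ contributes $g(z)$ to the density of $D(t)$.

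It remains to count solutions. We have $J(0)=t$, $J(1)=1-t$ and $J'(y)=(1-c-ce^{-\beta y})e^{\beta F}$. Thus $J$ is strictly monotone unless $c$ lies strictly between $1/2$ and $1/(1+e^{-\beta})$. Solving for $t$ shows that this exceptional case is (4). In that case $J$ has a single turning point, where $J'=0$ and hence $J=z_*$. ∎

### 4.2 The minimum degree

We use the standard model of independent points, as does [5]. A single relative-error bound handles all vertices at once, so the corners of the square need no separate treatment.

**Theorem 5** ([3]). *For uniform $\pi_n$, the minimum degree $\delta_n$ satisfies $\mathbb P(\delta_n>\gamma\sqrt n)\to e^{-\gamma^2}$ for every $\gamma>0$.*

*Proof.* Take $n$ independent uniform points $(X_i,Y_i)$ in $[0,1]^2$, and join $i$ and $j$ when $(X_i-X_j)(Y_i-Y_j)<0$. Up to relabelling, this is the graph of a uniform permutation. Given $(X_i,Y_i)$, the degree $d_i$ is $\mathrm{Bin}(n-1,p_i)$, where $p_i=X_i+Y_i-2X_iY_i$.

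The $p_i$ are i.i.d., and $1-2p_i=(1-2X_i)(1-2Y_i)$. So for $0<z<1/2$,
$$\mathbb P(p_i\le z)=\frac12\int_{1-2z}^1\Big(1-\frac{1-2z}{s}\Big)\,ds=z^2+O(z^3).$$
Thus $p_*=\min_ip_i$ satisfies $\mathbb P(\sqrt n\,p_*>\gamma)\to e^{-\gamma^2}$.

Fix $0<\varepsilon<1$. By Chernoff's inequality and a union bound, the probability that $|d_i-(n-1)p_i|>\varepsilon(n-1)p_i$ for some $i$ is at most
$$\mathbb P(p_*<n^{-2/3})+2n\exp\big(-\varepsilon^2(n-1)n^{-2/3}/3\big),$$
which tends to $0$. Hence $\delta_n/(np_*)\to1$ in probability, and the theorem follows. ∎
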